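\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\mt}{\widetilde{M}}
\newcommand{\st}{\widetilde{S}}
\newcommand{\ut}{\widetilde{U}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Generalized Franks-Williams Flows are Quasigeodesic]{A Short Proof that Generalized Franks-Williams Flows are Quasigeodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Franks-Williams flows are non-transitive Anosov flows in dimension three, assembled from attracting and repelling plugs. Chanda and Fenley showed that they are uniformly quasigeodesic. In this article we give a short and elementary proof of their theorem. The main estimate comes from differentiating one explicit function. No metric adapted to the flow is needed, and neither is hyperbolization or nonpositive curvature.
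\end{abstract}

\maketitle

\section*{Introduction}

Lift a flow on a closed manifold to the universal cover. The flow is \emph{uniformly quasigeodesic} if a single affine function of the distance between the endpoints bounds the length of every orbit segment. This property ties the dynamics to the large scale geometry of the fundamental group.

Suspension flows have the property \cite{Zeg93}. On a closed hyperbolic $3$-manifold, an Anosov flow has it exactly when it is not $\RR$-covered \cite{Fen94,Fen22}. The flows considered here live on toroidal manifolds. Franks and Williams \cite{FW80} built the first one by performing a DA operation \cite{Wil70} on a closed orbit of a suspension, drilling out that orbit, and gluing the result to a copy with the flow reversed. By work of B\'eguin, Bonatti and Yu \cite{BBY17}, one can drill several orbits and glue several pieces. Chanda and Fenley named the resulting Anosov flows \emph{generalized Franks-Williams flows}, and proved the following.

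\begin{theorem}[\cite{CF24}]\label{main0}
Every generalized Franks-Williams Anosov flow on a closed $3$-manifold is uniformly quasigeodesic.
\end{theorem}

The purpose of this article is to give a simpler proof, in the same generality.

\begin{remark}
No result of \cite{CF24} is used. Beyond the construction of the flows, we need only calculus, covering spaces and basic differential topology.
\end{remark}

\subsection{The ideas behind the proof of Theorem \ref{main0}}

Call the lifts of the pieces \emph{blocks}, and the lifts of the gluing tori \emph{walls}. We keep the plan of Chanda and Fenley. Orbits are efficient inside each block, and an orbit that crosses a wall moves away from it at a linear rate on at least one side. What changes is the proof of both statements.

The linear escape is the key proposition of \cite{CF24}. It is proved there by building a metric adapted to the DA map, studying shortest paths in a special plane, and carrying the estimate to other orbits along stable leaves. We use instead the function $u=e^t y$, where $t$ is the suspension coordinate and $y$ is the unstable coordinate measured from the drilled orbit. It satisfies
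\[
du=u\,dt+e^t dy .
\]
The DA operation does not move $y$, so the forms $dt$ and $e^t dy$ are bounded in \emph{any} metric lifted from the compact piece. Hence $\log(1+|u|)$ is Lipschitz. It is bounded on the wall and grows linearly along every orbit with $u\neq 0$, and this gives the estimate.

To compare distances in a block with distances in the whole universal cover, \cite{CF24} invokes a theorem of Kapovich and Leeb \cite{KL98}, which rests on Thurston's hyperbolization theorem. We replace it by an explicit retraction of a block to a wall, built from the same identity. A reader who grants that blocks are undistorted can skip Section \ref{S3}, and the whole proof is then Section \ref{S4}.

Both constructions have classical models. In the hyperbolic plane $e^{2t}dy^2+dt^2$, the function $|u|$ is the hyperbolic sine of the distance to the geodesic $y=0$. The retraction imitates the projection to a horosphere, under which disjoint horoballs have bounded images; see \cite{Far98}. The puncture-free region used to define it is a variant of the Klein polygon of a lattice, and is related to Gu\'eritaud's description of a cusp by singularity-free rectangles \cite{Gue16}. The use of $dt$ inside one block is the usual argument for suspensions \cite{Zeg93}.

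\section{Preliminaries}\label{S1}

Let $\Phi$ be a nonsingular $C^1$ flow on a closed connected Riemannian manifold $M$. We write $d$ for the distance in the universal cover $\mt$. If $p,q\in\mt$ lie on one orbit of the lifted flow, $\ell(p,q)$ is the length of the orbit segment between them.

The notation $a\lesssim b$ means $a\leq Cb+C$, where the constant $C>0$ does not depend on the points, orbits, blocks or walls under consideration.

\begin{definition}
The flow $\Phi$ is \emph{uniformly quasigeodesic} if $\ell(p,q)\lesssim d(p,q)$ for all $p,q\in \mt$ on a common orbit.
\end{definition}

On a compact manifold, with or without boundary, continuous $1$-forms are bounded and any two Riemannian metrics are bi-Lipschitz equivalent. The same holds for their lifts to any cover. In particular the choice of metric on $M$ is irrelevant, and we fix an arbitrary one.

\subsection*{Organization of the article:}
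Section \ref{S2} recalls how the flows are built. Section \ref{S3} shows that blocks are undistorted. Section \ref{S4} proves the escape estimate and Theorem \ref{main0}, and Section \ref{S5} has some closing comments.

\section{Construction of the Generalized Franks-Williams Examples}\label{S2}

\subsection{The plugs}

Let $A$ be a hyperbolic automorphism of $\TT$. Choose linear coordinates on $\RR^2$ in which $A(x,y)=(\pm\lambda^{-1}x,\pm\lambda y)$, with $\lambda>1$. Let $O\subset\TT$ be a nonempty finite union of periodic orbits, and let $\Gamma\subset\RR^2$ be its preimage.

The DA operation replaces $A$ by $f=A\circ\phi$. The diffeomorphism $\phi$ is the identity outside disjoint small disks centered at the points of $O$. In each disk it has the form $(x,y)\mapsto(\kappa(x,y)x,\,y)$ in centered coordinates. The functions $\kappa$ are chosen so that the orbits in $O$ become repelling and all other points converge to a hyperbolic attractor, whose stable leaves lie in the lines $y=\text{const}$; see \cite{Wil70} or \cite[Section 17.2]{KH95}. Give the mapping torus
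\[
N_f=\TT\times\RR\,\big/\,(p,t)\sim(f(p),\,t-\log\lambda)
\]
the flow $\partial/\partial t$. Remove open tubular neighborhoods of the closed orbits through $O$, with boundaries transverse to the flow. What remains is an \emph{attracting Franks-Williams plug} $P$. Orbits enter through $\partial P$ and never leave. A \emph{repelling Franks-Williams plug} is an attracting one with the flow reversed, and we keep the coordinates of the attracting one on it.

We use two immediate consequences of the construction.

\begin{enumerate}
\item[(P1)] The deck transformations of $\RR^3\to N_f$ permute the vertical lines, and act on the last two coordinates by maps $(y,t)\mapsto(\pm\lambda^n y+\beta,\ t-n\log\lambda)$. So the form $dt$ descends to $P$, and $e^t dy$ descends up to sign. The kernel of the latter is tangent to the weak stable foliation (weak unstable, for a repelling plug).

\item[(P2)] The straight line homotopy from $\phi$ to the identity is an isotopy, because $\phi$ is increasing on each horizontal segment. It fixes $O$. So $P$ is diffeomorphic to the complement, in the linear mapping torus $N_A$, of open tubular neighborhoods of the orbits through $O$.
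\end{enumerate}

\subsection{The manifolds and the flows}

Take finitely many attracting and repelling Franks-Williams plugs, possibly coming from different automorphisms. Glue the exit boundary to the entrance boundary by a diffeomorphism, to get a closed manifold $M$, which we may assume connected. Each gluing torus carries two one-dimensional foliations. They are the traces of the weak stable foliation of the attracting side and of the weak unstable foliation of the repelling side. (If $\det A=-1$, a gluing torus may be a Klein bottle. This changes nothing below.)

\begin{definition}
If these two foliations are transverse on every gluing torus, the resulting flow $\Phi$ on $M$ is a \emph{generalized Franks-Williams flow}.
\end{definition}

Such a flow is Anosov \cite[Proposition 1.1]{BBY17}. One may reparametrize the plugs or add product collars before gluing, as in \cite{CF24}. This changes a plug only by a diffeomorphism preserving oriented orbits, and we never use the parametrization of $\Phi$.

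Each plug fibers over the circle with fiber a torus with holes, so its boundary components are $\pi_1$-injective. By van Kampen's theorem, the plugs and the gluing tori are $\pi_1$-injective in $M$. The components of their preimages in $\mt$ are therefore their universal covers. We call them \emph{blocks} and \emph{walls}. Each wall separates $\mt$, and bounds one attracting and one repelling block. An orbit never leaves an attracting block, so it crosses at most one wall.

\section{Metric on the Blocks and on the Whole Manifold}\label{S3}

Write $d_B$ and $d_W$ for the path metrics of a block $B$ and a wall $W$. In this section we show that $d_B\lesssim d$. The flow plays no role here.

\subsection{Retracting a block to one of its walls}

\begin{lemma}\label{retract}
There is $K\geq1$ such that, for each block $B$ and wall $W\subset\partial B$, there is a map $R:B\to W$, not necessarily continuous, which is the identity on $W$ and satisfies:
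\begin{enumerate}
\item[(a)] $d_W(R(p),R(q))\leq K d_B(p,q)+K$ for all $p,q\in B$;
\item[(b)] the image of every other wall of $B$ has $d_W$-diameter at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to deck transformations there are finitely many pairs $(B,W)$, so we fix one. By (P2) we may work in $N_A$, with the metric $e^{-2t}dx^2+e^{2t}dy^2+dt^2$. For $w=(a,b)\in\Gamma$ let
\[
V_w=\{e^{-2t}(x-a)^2+e^{2t}(y-b)^2<1\}\subset\RR^3 .
\]
The deck group of $N_A$ permutes these tubes. After rescaling $x$ and $y$ their closures are disjoint, since this only has to be checked for $0\leq t\leq\log\lambda$. Let $\st$ be the universal cover of $S=\RR^2\setminus\Gamma$. Then $B$ is the preimage of $\RR^3\setminus\bigcup V_w$ in $\st\times\RR$.

Translate the coordinates $(x,y)$ so that $W$ covers $\partial V_0$. Choose an even $k>0$ such that $A^k$ fixes $O$ pointwise, and put $\mu=\lambda^k$. Then $\Gamma$ is invariant under $(x,y)\mapsto(x/\mu,\mu y)$.

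\medskip
\noindent\textbf{A Lipschitz retraction.}
Put $s=e^{-t}x$, $u=e^t y$ and $\zeta=s+iu$, so that $V_0=\{|\zeta|<1\}$. We have
\begin{equation}\label{dzeta}
d\zeta=e^{-t}dx+ie^t dy-\bar\zeta\,dt .
\end{equation}
Let $\theta$ be a continuous argument of $\zeta$ on $\st\times\RR$. With $\log^+=\max(\log,0)$, define
\[
h=t+\log^+|s|-\log^+|u|,\qquad r=(\theta,h):\st\times\RR\to\RR^2 .
\]
By \eqref{dzeta}, $\|dv\|\leq1+|v|$ for each of $v=s,u,\zeta$. So along paths in $\{|\zeta|\geq1\}$, the functions $\theta$, $\log^+|s|$ and $\log^+|u|$ are $2$-Lipschitz, and $r$ is $7$-Lipschitz.

On $W$ we have $r=(\theta,t)$, which is a diffeomorphism onto $\RR^2$. Its inverse is Lipschitz, since by \eqref{dzeta} the length element of $W$ is at most $|d\theta|+2|dt|$. We use $r$ to identify $W$ with the Euclidean plane. Then $r$ is a retraction satisfying (a). To get (b), we will make it locally constant beyond the nearest punctures.

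\medskip
\noindent\textbf{The nearest punctures.}
The projection of $\overline{V_0}$ to the $xy$-plane is $\{|xy|\leq 1/2\}$, so $|xy|>1/2$ on $\Gamma\setminus\{0\}$. Among the points of $\Gamma$ in the $j$-th open quadrant, $|xy|$ attains a minimum $m_j$. Indeed, by invariance it suffices to consider points with $1\leq|x|\leq\mu$, and $|xy|$ is proper on that set.

Let $U$ be the open region between the four hyperbola branches $|xy|=m_j$, with the origin removed. It is an annulus contained in $S$, and the inclusion $\partial V_0\subset U\times\RR$ is a homotopy equivalence. By invariance again, $\Gamma$ cuts the four branches into open arcs, on each of which $\log|x|$ varies by at most $\log\mu$. Call these arcs \emph{sides}, and their endpoints \emph{vertices}.

\begin{claim}\label{sides}
There is $D$ such that $\diam r(Z)\leq D$ whenever $Z\subset\st\times\RR$ is connected and projects into a side, or into a small enough neighborhood of a vertex.
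\end{claim}

Indeed, on $Z$ the function $\zeta$ stays in one quadrant, so $\theta$ varies by at most $\pi/2$. The number
\[
e^h=\frac{\max(|x|,\,e^t)}{\max(1,\,e^t|y|)}
\]
lies between $|x|$ and $1/|y|$, so $h$ is within $\big|\log|xy|\big|$ of $\log|x|$. On $Z$ this error is at most $1+\max_j|\log m_j|$, and $\log|x|$ varies by at most $\log\mu$. This proves the claim.

\medskip
\noindent\textbf{Definition of $R$.}
Let $\ut$ be the component of the preimage of $U$ in $\st$ for which $Y=\ut\times\RR$ contains $W$. Its frontier consists of lifts of sides. Each of these is a properly embedded line in the plane $\st$, so it cuts off a closed half-plane $H$ disjoint from $\ut$. These half-planes are the components of $\st\setminus\ut$.

Put $R=r$ on $Y$. On each $H\times\RR$, let $R$ be constant, equal to some value of $r$ on $\partial H\times\RR$. For any path $\sigma$ in $\st\times\RR$, with endpoints $p$ and $q$, we have
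\begin{equation}\label{osc}
|R(p)-R(q)|\leq\diam r(\sigma)+2D .
\end{equation}
If $\sigma$ misses $Y$, this holds because $R$ is constant on $\sigma$. If $\sigma$ meets $Y$, then $R(p)$ and $R(q)$ are within $D$ of $r(\sigma)$. This is clear for an endpoint in $Y$. For an endpoint in $H\times\RR$, the path meets $\partial H\times\RR$, and Claim \ref{sides} applies to that set. Applying \eqref{osc} to paths in $B$ gives (a).

For (b), let $W'\neq W$ be a wall of $B$ covering $\partial V_w$. The preimage of $\partial V_0$ in $Y$ is connected, so it equals $W$. Hence if $w=0$, then $W'$ misses $Y$ and $R$ is constant on it.

If $w\neq0$, join two given points of $W'$ by a path in $W'$. Push this path radially into the tube, keeping $t$ fixed. Each endpoint travels a distance less than $1$ in $\{|\zeta|\geq1\}$, so its $R$-value changes by at most $7+2D$. We can push until the new path $\sigma$ projects into as small a neighborhood of $w$ as we like. If $w$ is a vertex, we get $\diam r(\sigma)\leq D$. Otherwise $w\notin\overline U$, and $\sigma$ misses $Y$. In both cases the $R$-values at the ends of $\sigma$ differ by at most $3D$. So $\diam R(W')\leq14+7D$.
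\end{proof}

\subsection{Distances in the whole manifold}

\begin{proposition}\label{undistorted}
If $p$ and $q$ lie in a block $B$, then $d_B(p,q)\lesssim d(p,q)$.
\end{proposition}

\begin{proof}
Define $\Pi:\mt\to B$ as follows. On $B$ it is the identity. On a block $B'$ adjacent to $B$ along a wall $W$, it is the map $R:B'\to W$ of Lemma \ref{retract}. Beyond any other wall $W'$ of $B'$, it is constant, equal to a point of $R(W')$. This is well defined because walls separate. By Lemma \ref{retract}, if a path of length at most $1$ lies in a single block, then the images of its endpoints are at $d_B$-distance at most $2K$.

By compactness of $M$, there is $\delta>0$ such that any two points of $\mt$ at distance at most $\delta$ are joined by a concatenation of two such paths. Cutting a shortest path from $p$ to $q$ into pieces of length at most $\delta$, we get
\[
d_B(p,q)=d_B(\Pi(p),\Pi(q))\leq4K\big(d(p,q)/\delta+1\big).\qedhere
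\]
\end{proof}

\section{Analysis of the Orbits}\label{S4}

We now return to the DA coordinates. For each block $B$, covering a plug $P$, lift the map $B\to P\subset N_f$ to $\RR^3$. This makes $y$ and $t$ functions on $B$, and $y$ is constant along orbits. By (P1) and compactness of the plugs, the forms $dt$ and $e^t dy$ are bounded, uniformly over all blocks.

\subsection{Orbits in one block}

\begin{lemma}\label{oneblock}
If the orbit segment from $p$ to $q$ lies in a block $B$, then
\[
\ell(p,q)\lesssim|t(q)-t(p)|\lesssim d(p,q).
\]
\end{lemma}

\begin{proof}
On the unit vector tangent to the flow, $dt$ is nonzero, and hence bounded away from zero by compactness. This gives the first inequality. Since $dt$ is bounded, $|t(q)-t(p)|\lesssim d_B(p,q)$, and Proposition \ref{undistorted} gives the second.
\end{proof}

A wall $W$ of $B$ covers the boundary of a tube around a vertical line $\{(a,b)\}\times\RR$, with $(a,b)\in\Gamma$. On $B$ define
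\[
y_W=y-b,\qquad u_W=e^t y_W .
\]
By (P1), a deck transformation that takes one tube to another takes the function $|u_W|$ of the first to that of the second. So the restriction of $|u_W|$ to $W$ is the lift of a continuous function on the gluing torus, which does not depend on the choice of wall above that torus. We get two continuous functions on the compact union of the gluing tori: $\rho^+$ from the attracting plugs, and $\rho^-$ from the repelling ones. We use the same names for their lifts.

\begin{proposition}\label{key}
Fix $\eta>0$. Let $z$ be a point of a wall $W$ with $\rho^+(z)\geq\eta$, and let $q$ be on the forward orbit of $z$. Then
\[
\ell(z,q)\lesssim d(q,W),
\]
with a constant depending on $\eta$.
\end{proposition}

\begin{proof}
Let $B$ be the attracting block bounded by $W$, and put $u=u_W$. Since
\[
du=u\,dt+e^t dy,
\]
the function $F=\log(1+|u|)$ is Lipschitz for $d_B$, with a uniform constant. On $W$ it is at most $\log(1+\max\rho^+)$. So $F(q)\lesssim d(q,W)$, by Proposition \ref{undistorted}.

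As $y$ is constant along the orbit, $|u(q)|=e^{t(q)-t(z)}\rho^+(z)$. Hence
\[
0\leq t(q)-t(z)\leq F(q)-\log\eta ,
\]
and the first inequality of Lemma \ref{oneblock} finishes the proof.
\end{proof}

\subsection{Quasigeodesic behavior across the walls}

\begin{lemma}\label{zeros}
The functions $\rho^+$ and $\rho^-$ have no common zero.
\end{lemma}

\begin{proof}
Let $W$ be a wall covering a gluing torus $T$. Let $y^+$ and $y^-$ be the restrictions to $W$ of the functions $y_W$ of its two blocks, so that $y^\pm$ vanishes exactly where $\rho^\pm$ does. They are submersions, because the flow is transverse to $W$ and tangent to $\ker dy$. Their level sets define the two foliations of $T$. By transversality, $dy^+$ and $dy^-$ are linearly independent everywhere.

In particular the zero set of $\rho^-$ in $T$ is a compact $1$-manifold. Suppose that one of its circles contains a zero of $\rho^+$. Go once around the circle from that point, and lift to $W$. We get an immersed path along which $y^-$ vanishes identically, and $y^+$ vanishes at both ends. By Rolle's theorem, some tangent vector of this path is killed by both $dy^+$ and $dy^-$. This is a contradiction.
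\end{proof}

We can now prove Theorem \ref{main0}, which we restate.

\begin{theorem}\label{main}
For a generalized Franks-Williams flow there is $C>0$ such that $\ell(p,q)\leq C\,d(p,q)+C$ whenever $p,q\in\mt$ lie on a common orbit.
\end{theorem}

\begin{proof}
By Lemma \ref{zeros} and compactness, there is $\eta>0$ with $\max(\rho^+,\rho^-)\geq\eta$ on all the gluing tori.

Let $q$ be on the forward orbit of $p$. If the segment between them lies in one block, Lemma \ref{oneblock} applies. Otherwise it crosses exactly one wall $W$, at a point $z$. Reversing the flow exchanges $\rho^+$ and $\rho^-$, so we may assume that $\rho^+(z)\geq\eta$. Since $W$ separates $p$ from $q$, Proposition \ref{key} gives
\[
\ell(z,q)\lesssim d(q,W)\leq d(p,q).
\]
The segment from $p$ to $z$ lies in one block, so Lemma \ref{oneblock} gives
\[
\ell(p,z)\lesssim d(p,z)\leq d(p,q)+\ell(z,q)\lesssim d(p,q).
\]
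Adding the two estimates proves the theorem.
\end{proof}

\section{Comments on the Proof and a Question}\label{S5}

\begin{enumerate}
\item \textbf{The role of transversality.} It is used only in Lemma \ref{zeros}. So any gluing of Franks-Williams plugs that keeps the circles $\{\rho^+=0\}$ disjoint from the circles $\{\rho^-=0\}$ gives a uniformly quasigeodesic flow, whether or not it is Anosov.

\item \textbf{The role of the DA map.} We used only that $\phi$ fixes $O$ and preserves the coordinate $y$. No estimate on $\kappa$ was needed, and no special shape of the transverse tori.
\end{enumerate}

\subsection{A further question}
Lemma \ref{retract} and Proposition \ref{key} use the linear coordinates of the fiber. We have not treated other fibers, which suggests the following.

\begin{question}
Let $\Phi$ be an Anosov flow on a closed $3$-manifold, obtained by gluing attracting and repelling hyperbolic plugs. Suppose that each plug fibers over the circle with fibers transverse to the flow. Is $\Phi$ uniformly quasigeodesic?
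\end{question}

\end{document}
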